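\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

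\begin{document}

\title[Controllability of harmonic map heat flow]{A Short Proof of the Controllability of Harmonic Map Heat Flow by an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Y.~Liu: harmonic map heat flow, started in an open hemisphere, can be brought to any constant state in any positive time by a bounded magnetic field which is the sum of a spatially uniform field and a localized one. Under central projection, a uniform field is exactly a linear damping. Once the damping is factored out, what remains is the heat equation with a cubic term that is small when the field is strong, whatever the size of the initial data. A single induction then yields the solution and the control together. No maximum principle, Bernstein estimate or compactness argument is needed, and the convexity assumption on the domain disappears.
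\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded connected open set with $C^2$ boundary and unit normal $\nu$. This note concerns the control system
\begin{equation}\label{flow}
\left\{
\begin{array}{rll}
\p_t\dd-\Delta\dd&=|\nabla\dd|^2\dd+(\HH\cdot\dd)\HH-(\HH\cdot\dd)^2\dd,&\text{in } Q=\Omega\times(0,T),\\
\p_\nu\dd&=0,&\text{on } \p\Omega\times(0,T),
\end{array}
\right.
\end{equation}
with state $\dd:Q\to\Sp^2$ and control $\HH:Q\to\R^3$. It describes the director of a nematic liquid crystal relaxing in a magnetic field, and is the gradient flow, among unit vector fields, of the energy
\[
\frac12\int_\Omega\left(|\nabla\dd|^2-(\HH\cdot\dd)^2\right)dx.
\]
See \cite{LP} for the model and \cite{LW} for the flow without a field.

Liu \cite[Theorem 1.1]{Liu} proved that initial data in an open hemisphere can be steered to any constant in any time, when $\Omega\subset\R^3$ is convex. His argument has a global and a local part. In the global part a strong uniform field brings the solution close to the pole in $W^{1,\infty}$. This takes a Bernstein estimate for $\nabla\dd$ and a comparison principle for $\p_t\dd$, both uniform in the field strength, followed by a smoothing estimate. The local part uses stereographic projection, null controllability of heat equations with potentials, and Kakutani's theorem. The whole procedure is run four times to reach the target. Among later works, Coron and Xiang \cite{CX} control the flow on a circle by a localized additive force. Jiao and Tai \cite[Section 5.2]{JT} treat hemisphere data for the Landau--Lifshitz--Gilbert equation on $\mathbb T^2$, also by studying a large constant field in projected coordinates. Marbach \cite[Section 3.3]{Mar} gives a general theorem for passing from linear to local nonlinear null controllability.

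We prove the following statement by an argument which has no separate global part. Strong solutions are defined at the end of this section.

\begin{theorem}\label{main}
Let $\omega\subset\Omega$ be a nonempty open set and let $T>0$. Suppose that $\dd_0\in C^2(\overline\Omega;\Sp^2)$ satisfies $\p_\nu\dd_0=0$ on $\p\Omega$ and
\begin{equation}\label{hemi}
\inf_{\Omega}\dd_0\cdot\ee>0\quad\text{for some }\ee\in\Sp^2.
\end{equation}
Then for every $\pp\in\Sp^2$ there are $\bg\in L^\infty(0,T;\R^3)$ and $\HH_0\in L^\infty(Q;\R^3)$ such that \eqref{flow}, with
\begin{equation}\label{form}
\HH(x,t)=\bg(t)+\chi_\omega(x)\HH_0(x,t),
\end{equation}
has a unique strong solution with $\dd(\cdot,0)=\dd_0$. This solution takes values in $\Sp^2$ and satisfies $\dd(\cdot,T)=\pp$.
\end{theorem}

Liu's theorem is the case where $n=3$, $\Omega$ is convex and $\dd_0\in C^{2+\alpha}$. (That $\Omega$ is bounded and $\omega$ nonempty is tacit in \cite{Liu}.)

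\begin{remark}
The key is the substitution
\[
\dd=\frac{\ee+\exp(-\lambda^2t)\,\ww}{|\ee+\exp(-\lambda^2t)\,\ww|},\qquad \ww\perp\ee.
\]
It turns \eqref{flow} with $\HH=\lambda\ee$ into the heat equation for $\ww$, plus a cubic term carrying the factor $\exp(-2\lambda^2t)$. For large $\lambda$ this term is small in $L^q$, so controls designed for the linear heat equation can be used from time $0$ on. They bring $\dd$ exactly to $\ee$, and an explicit uniform field then turns $\ee$ into $\pp$.
\end{remark}

Central projection is classical. The use of a strong uniform field, and the normalization $\HH\cdot\dd=1$ in $\omega$, are taken from \cite{Liu}. Correcting the nonlinear error on shrinking time intervals goes back to Liu, Takahashi and Tucsnak \cite{LTT}, and we use the direct form of this idea found in \cite{ACU,Mar}. What we add is the substitution above, which lets such an iteration start from data of any size. The only results we quote, apart from Sobolev embeddings, are two standard facts about the scalar equation $\p_tu-\Delta u=F$: maximal regularity and null controllability.

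Section \ref{sec:reduction} carries out the substitution, Section \ref{sec:control} controls the resulting equation, and Section \ref{sec:proof} concludes.

As to notation, vectors are set in bold, $\uu_{,i}=\p_{x_i}\uu$, and the index $i$ is summed when repeated. We write $\chi_\omega$ for the indicator function of $\omega$, $|\nabla\uu|^2=\uu_{,i}\cdot\uu_{,i}$, and $\|\uu\|_{C^1}=\max\{\|\uu\|_{L^\infty(\Omega)},\|\nabla\uu\|_{L^\infty(\Omega)}\}$. Fix any $q\in(n+2,\infty)$. For scalar or vector functions and a bounded interval $I$, set
\begin{align*}
X&\triangleq\{u\in W^{2-2/q,q}(\Omega):\p_\nu u=0\},\\
W(I)&\triangleq\{u\in W^{1,q}(I;L^q(\Omega))\cap L^q(I;W^{2,q}(\Omega)):\p_\nu u=0\}.
\end{align*}
The trace and Sobolev embeddings give $W(I)\hookrightarrow C(\overline I;X)$ and $\|u\|_{C^1}\leq C_0\|u\|_X$. We equip $W(I)$ with the complete norm
\[
\|u\|_I\triangleq\|\p_tu\|_{L^q(\Omega\times I)}+\|u\|_{L^q(I;W^{2,q}(\Omega))}+\sup_{t\in\overline I}\|u(t)\|_X.
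\]
A \emph{strong solution} on $I$ is an element of $W(I)$ which satisfies the equation almost everywhere; the Neumann condition is thus part of the definition. Elements of $W(I)$ have bounded spatial gradients, so by the chain rule $W(I)$ is stable under composition with smooth maps.

\section{Reduction to a perturbed heat equation with internal control}\label{sec:reduction}

For a unit vector field $\dd$, let $\PP\mathbf a\triangleq\mathbf a-(\mathbf a\cdot\dd)\dd$ be the projection onto $\dd^\perp$. Since $\dd\cdot\p_t\dd=0$ and $\dd\cdot\Delta\dd=-|\nabla\dd|^2$, the equation in \eqref{flow} reads
\begin{equation}\label{projected}
\PP(\p_t\dd-\Delta\dd)=(\HH\cdot\dd)\PP\HH.
\end{equation}
Any tangent vector can be produced on the right hand side:
\begin{equation}\label{force}
\text{if }\FF\perp\dd\text{ and }\HH=\dd+\FF,\quad\text{then}\quad(\HH\cdot\dd)\PP\HH=\FF.
\end{equation}

Fix $\ee\in\Sp^2$. For $\lambda>0$ put $\sigma(t)\triangleq\exp(-\lambda^2t)$, and for maps with values in the plane $\ee^\perp$ define
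\[
\NN(\uu)\triangleq-\frac{2(\uu\cdot\uu_{,i})\,\uu_{,i}}{1+|\uu|^2},\qquad
\NN_\lambda(\ww)\triangleq\sigma^{-1}\NN(\sigma\ww).
\]
Both take values in $\ee^\perp$. The reduced system, with state $\ww$ and control $\ff$ in $\ee^\perp$, is
\begin{equation}\label{reduced}
\p_t\ww-\Delta\ww=\NN_\lambda(\ww)+\chi_\omega\ff,\qquad\p_\nu\ww=0.
\end{equation}

\begin{prop}\label{reduction}
Let $\ww$ be a strong solution of \eqref{reduced} on $(0,S)$ with bounded $\ff$. Then $\dd\triangleq(\ee+\sigma\ww)/|\ee+\sigma\ww|$ is a strong solution of \eqref{flow} on $(0,S)$ for the bounded field
\begin{equation}\label{field}
\HH\triangleq
\begin{cases}
\lambda\ee&\text{in }\Omega\setminus\omega,\\
\dd+(\ee\cdot\dd)\PP(\lambda^2\ee+\sigma\ff)&\text{in }\omega.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $\uu=\sigma\ww$ and $\rho=(1+|\uu|^2)^{1/2}$, so that $\ee+\uu=\rho\dd$ and $\ee\cdot\dd=1/\rho$. Being a smooth function of $\uu$, the map $\dd$ lies in $W((0,S))$. By \eqref{reduced},
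\begin{equation}\label{ueq}
\p_t\uu-\Delta\uu-\NN(\uu)=-\lambda^2\uu+\chi_\omega\sigma\ff.
\end{equation}
Differentiate $\ee+\uu=\rho\dd$ and apply $\PP$. As $\PP\dd=0$ and $\PP\dd_{,i}=\dd_{,i}$, we get
\[
\PP\uu=-\PP\ee,\qquad\PP\uu_{,i}=\rho\,\dd_{,i},\qquad
\PP(\p_t\uu-\Delta\uu)=\rho\,\PP(\p_t\dd-\Delta\dd)-2\rho_{,i}\dd_{,i}.
\]
Moreover $\NN(\uu)=-2\rho^{-1}\rho_{,i}\uu_{,i}$, whence $\PP\NN(\uu)=-2\rho_{,i}\dd_{,i}$. Applying $\rho^{-1}\PP$ to \eqref{ueq} therefore gives
\[
\PP(\p_t\dd-\Delta\dd)=(\ee\cdot\dd)\PP(\lambda^2\ee+\chi_\omega\sigma\ff).
\]
The right hand side equals $(\HH\cdot\dd)\PP\HH$, directly outside $\omega$ and by \eqref{force} inside $\omega$. This is \eqref{projected}.
\end{proof}

The next estimate holds without any smallness assumption.

\begin{lemma}\label{cubic}
If $\uu,\vv\in C^1(\overline\Omega;\ee^\perp)$ and $\|\uu\|_{C^1},\|\vv\|_{C^1}\leq r$, then at each time $t$
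\[
\|\NN_\lambda(\uu)-\NN_\lambda(\vv)\|_{L^\infty(\Omega)}\leq6\,\sigma(t)^2r^2\|\uu-\vv\|_{C^1}.
\]
\end{lemma}

\begin{proof}
We have $\NN(\uu)=-2(\bb(\uu)\cdot\uu_{,i})\uu_{,i}$ with $\bb(\uu)=\uu/(1+|\uu|^2)$. The Jacobian of $\bb$ is symmetric, with eigenvalues $1/(1+s)$ and $(1-s)/(1+s)^2$, where $s=|\uu|^2$. So $\bb$ is $1$-Lipschitz, and $\bb(0)=0$. Changing the three factors of $\NN$ one at a time yields $\|\NN(\uu)-\NN(\vv)\|_{L^\infty}\leq6r^2\|\uu-\vv\|_{C^1}$. Apply this to $\sigma\uu$ and $\sigma\vv$, with $\sigma r$ in place of $r$, and divide by $\sigma$.
\end{proof}

\section{Null controllability of the perturbed heat equation}\label{sec:control}

We first recall the two linear results. In both, $I=(a,b)$ has length $|I|\leq1$, and the problem is
\begin{equation}\label{heat}
\p_ty-\Delta y=F\ \text{ in }\Omega\times I,\qquad\p_\nu y=0,\qquad y(a)=y_a.
\end{equation}

\begin{lemma}[Maximal regularity, {\cite[Theorem 2.1]{DHP}}]\label{maxreg}
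For $y_a\in X$ and $F\in L^q(\Omega\times I)$, problem \eqref{heat} has a unique solution $y\in W(I)$, and
\[
\|y\|_I\leq C_1(\Omega,q)\left(\|y_a\|_X+\|F\|_{L^q(\Omega\times I)}\right).
\]
\end{lemma}

The constant does not depend on $I$, since $F$ can be extended by zero to $(a,a+1)$.

\begin{lemma}[Null controllability, \cite{FGGP}]\label{null}
For every $y_a\in L^2(\Omega)$ there is $f\in L^\infty(\Omega\times I)$ with
\[
\|f\|_{L^\infty}\leq\exp\big(C_2(\Omega,\omega)/|I|\big)\|y_a\|_{L^2(\Omega)}
\]
such that the solution of \eqref{heat} with $F=\chi_\omega f$ satisfies $y(b)=0$.
\end{lemma}

This is the linear result of \cite{FGGP} with all lower order and boundary coefficients equal to zero; it is a version with bounded controls of the classical theorem of \cite{FI,LR}.

Apply the two lemmas to each component in an orthonormal basis of $\ee^\perp$, and absorb the constants into the exponential using $|I|\leq1$. We obtain $K=K(\Omega,\omega,q)>0$ with the following property. For every $\ee^\perp$-valued $\yy_a\in X$ there are $\ee^\perp$-valued $\yy\in W(I)$ and $\ff$ such that
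\begin{equation}\label{linear}
\begin{gathered}
\p_t\yy-\Delta\yy=\chi_\omega\ff,\qquad\yy(a)=\yy_a,\qquad\yy(b)=0,\\
2\|\yy\|_I+\|\ff\|_{L^\infty}\leq\exp(K/|I|)\,\|\yy_a\|_X.
\end{gathered}
\end{equation}

\begin{prop}\label{global}
Let $S\in(0,1]$ and let $\ww_0\in X$ take values in $\ee^\perp$. If $\lambda$ is large enough, there are $\ff\in L^\infty(\Omega\times(0,S);\ee^\perp)$ and a strong solution $\ww$ of \eqref{reduced} on $(0,S)$ with $\ww(0)=\ww_0$ and $\ww(S)=0$.
\end{prop}

\begin{proof}
All functions below take values in $\ee^\perp$. For an interval $I\subset(0,S)$, let $G\FF$ denote the solution of \eqref{heat} with source $\FF$ and zero initial value. Since $\|\sigma^2\|_{L^q(0,\infty)}=(2q\lambda^2)^{-1/q}$, Lemmas \ref{cubic} and \ref{maxreg} give
\begin{equation}\label{lip}
\|G\NN_\lambda(\uu)-G\NN_\lambda(\vv)\|_I\leq\varepsilon R^2\|\uu-\vv\|_I\qquad\text{if }\|\uu\|_I,\|\vv\|_I\leq R,
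\end{equation}
where $\varepsilon\triangleq6C_0^3C_1|\Omega|^{1/q}(2q\lambda^2)^{-1/q}$ does not depend on $I$ or $R$. For $k\geq0$ put
\[
t_k\triangleq(1-2^{-k})S,\qquad I_k\triangleq(t_k,t_{k+1}),\qquad M_k\triangleq\exp(K/|I_k|),
\]
so that $M_{k+1}=M_k^2$ and $M_0>1$. Let $A\triangleq M_0^3\|\ww_0\|_X$. This number does not depend on $\lambda$, so we can take $\lambda$ so large that
\[
\varepsilon A^2\leq\tfrac12.
\]
We construct $\ww$ and $\ff$ on $I_0,I_1,\dots$ in turn, maintaining the bound
\begin{equation}\label{induction}
\|\ww(t_k)\|_X\leq AM_k^{-3}.
\end{equation}
For $k=0$ it holds with $\ww(0)=\ww_0$.

Assume \eqref{induction} and set $R=AM_k^{-2}\leq A$. Take $\yy$ and $\ff$ from \eqref{linear} on $I_k$, with initial value $\ww(t_k)$. Then $\|\yy\|_{I_k}\leq R/2$ and $\|\ff\|_{L^\infty}\leq R$. Consider the map
\[
\uu\longmapsto\yy+G\NN_\lambda(\uu)
\]
on the closed ball of radius $R$ about $0$ in $W(I_k)$. By \eqref{lip} it is $\frac12$-Lipschitz, and it sends $0$ to $\yy$. Hence it maps the ball into itself and has a fixed point. This fixed point solves \eqref{reduced} on $I_k$ with initial value $\ww(t_k)$, and we take it as $\ww$ on $I_k$. As $\yy(t_{k+1})=0$, estimate \eqref{lip} with $\vv=0$ gives
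\[
\|\ww(t_{k+1})\|_X\leq\|\ww-\yy\|_{I_k}\leq\varepsilon R^3=\varepsilon A^3M_k^{-6}\leq AM_{k+1}^{-3}.
\]
This completes the induction.

The pieces of $\ww$ agree at the times $t_k$, and the bounds $\|\ww\|_{I_k}\leq AM_k^{-2}$ are summable. Thus $\ww\in W((0,S))$, and $\ww(S)=\lim_k\ww(t_k)=0$. Finally $\|\ff\|_{L^\infty}\leq A$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $S=\min\{1,T/2\}$. By \eqref{hemi}, the map
\[
\ww_0\triangleq\frac{\dd_0}{\dd_0\cdot\ee}-\ee
\]
belongs to $C^2(\overline\Omega;\ee^\perp)$. It satisfies $\p_\nu\ww_0=0$, so $\ww_0\in X$, and $(\ee+\ww_0)/|\ee+\ww_0|=\dd_0$. Propositions \ref{global} and \ref{reduction} give an $\Sp^2$-valued strong solution $\dd$ of \eqref{flow} on $(0,S)$ with $\dd(0)=\dd_0$ and $\dd(S)=\ee$. Its field \eqref{field} has the form \eqref{form}, with the bounded functions $\bg=\lambda\ee$ and $\HH_0=\HH-\lambda\ee$.

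Next choose a smooth path $\bgamma:[S,T]\to\Sp^2$ from $\ee$ to $\pp$, and on $(S,T)$ set
\[
\dd(x,t)=\bgamma(t),\qquad\bg=\bgamma+\bgamma',\qquad\HH_0=0.
\]
Since $\bgamma'\perp\bgamma$, both sides of \eqref{projected} equal $\bgamma'$, by \eqref{force}. The two pieces of $\dd$ agree at $t=S$. Together they form a strong solution on $(0,T)$ with $\dd(T)=\pp$.

It remains to check uniqueness. Let $\zz$ be the difference of two strong solutions with the same initial value and the same bounded field $\HH$. Both solutions and their gradients are bounded, and the right hand side of \eqref{flow} is a polynomial in $(\dd,\nabla\dd,\HH)$. Hence $|\p_t\zz-\Delta\zz|\leq C(|\zz|+|\nabla\zz|)$. Testing with $\zz$ and using $\p_\nu\zz=0$ and Young's inequality, we get $\frac{d}{dt}\|\zz\|_{L^2(\Omega)}^2\leq C'\|\zz\|_{L^2(\Omega)}^2$. As $\zz(0)=0$, it follows that $\zz=0$. \qed

\end{document}
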